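\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}
\title[Random final states for NLS]{A short proof of almost sure existence of wave operators for the mass-subcritical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murphy proved that, for the mass-subcritical NLS above the Strauss exponent, almost every physical-space randomization of an $L^2$ function is the final state of a unique global solution. We give a short proof, in which the solution is built in the single Lebesgue space $L^{p+2}(t^{1/(p+1)}\,dx\,dt)$. Jensen's inequality replaces the large deviation estimates, and one scalar inequality in the time variable replaces the Strichartz estimates. As a by-product, the random coefficients need only have bounded variance.
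\end{abstract}

\maketitle

\section{Introduction}

This note concerns the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=\mu F(u),\qquad F(u)=|u|^pu,
\end{equation}
on $\R\times\R^d$, with either sign $\mu=\pm1$ and a \emph{mass-subcritical} power $0<p<\frac4d$. A solution \emph{scatters} to the final state $\varphi\in L^2$ if
\begin{equation}\label{scatter}
\lim_{t\to\infty}\|u(t)-e^{it\Delta}\varphi\|_{L^2}=0.
\end{equation}

\subsection*{The initial-value problem}
Tsutsumi \cite{Tsutsumi} showed that $L^2$ initial data give rise to global solutions. Nontrivial scattering requires $p>\frac2d$ \cite{Barab}. In that range, defocusing solutions with data in $H^1\cap L^2(|x|^2dx)$ do scatter in $L^2$ \cite{TY}. Stronger conclusions are available \cite{CW, Strauss} when $p$ exceeds the \emph{Strauss exponent}
\[
p_0(d)=\tfrac{2-d+\sqrt{d^2+12d+4}}{2d},
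\]
the positive root of $dp^2+(d-2)p-4$.

\subsection*{Existence of wave operators}
In the final-state problem, $\varphi$ is given and $u$ is sought. For $d\geq3$ and $\frac2d<p<\frac4d$, Nakanishi \cite{Nakanishi} found a solution for every $\varphi\in L^2$, by a compactness argument that does not address uniqueness. Scaling makes the problem supercritical in $L^2$; see \cite{GSWY} for recent ill-posedness results below the critical weight.

Murphy \cite{Murphy} obtained both existence and uniqueness for $p_0(d)<p<\frac4d$ by randomizing the final state. Nakanishi and Yamamoto \cite{NY} then reached somewhat smaller powers, with a different uniqueness class. Both proofs combine the large deviation estimate of Burq and Tzvetkov \cite{BT} with a contraction in an intersection of Strichartz-type spaces.

\subsection*{Main result}
We reprove Murphy's theorem, under weaker hypotheses on the randomization.

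\begin{definition}[Randomization]\label{D}
Let $\{\psi_k\}_{k\in\Z^d}$ be measurable functions on $\R^d$ with
\begin{equation}\label{psi}
\sup_x\sum_k|\psi_k(x)|^2<\infty\qtq{and}\sup_k\bigl|\{x:\psi_k(x)\neq0\}\bigr|<\infty.
\end{equation}
Let $\{g_k\}_{k\in\Z^d}$ be independent real random variables with $\E g_k=0$ and $\E g_k^2\leq\sigma^2<\infty$. For $f\in L^2$, put
\[
f^\omega=\sum_{k\in\Z^d}g_k(\omega)\psi_kf.
\]
The series converges in $L^2_\omega L_x^2$ because its terms are orthogonal there.
\end{definition}

\begin{remark}
In \cite{Murphy}, the $\psi_k$ are the translates of a smooth compactly supported function and form a partition of unity, so \eqref{psi} holds. The $g_k$ are assumed there to satisfy $\E e^{\lambda g_k}\leq e^{c\lambda^2}$ for all $\lambda\in\R$, which gives $\E g_k^2\leq2\,\E\cosh g_k\leq 2e^c$. Thus Definition~\ref{D} includes Murphy's randomization.
\end{remark}

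\begin{theorem}\label{T}
Let $d\geq1$, $\mu=\pm1$, and $p_0(d)<p<\frac4d$, and set
\[
r=p+2,\qquad q=\tfrac{2p(p+2)}{4-p(d-2)}.
\]
Let $u_+\in L^2$. For almost every $\omega$, exactly one global solution of \eqref{nls} scatters to $u_+^\omega$ and belongs to $L_t^qL_x^r((T,\infty)\times\R^d)$ for some $T$.
\end{theorem}

\begin{remark}
The range of $p$ and the uniqueness class are those of \cite{Murphy}. The meaning of `solution' is fixed in Section~\ref{S:linear}.
\end{remark}

The proof rests on the choice of the space
\[
X=L^{p+2}\bigl((1,\infty)\times\R^d;\ t^{\frac1{p+1}}\,dx\,dt\bigr).
\]
Since $X$ is an ordinary Lebesgue space with exponent at least two, its squared norm is concave up to a quadratic term. Jensen's inequality then places the random free wave in $X$. The weight makes $X$ a subspace of $L_t^qL_x^r$, and it passes through the Duhamel integral because it is increasing. Finally, $F(u)$ lies in the dual of $L^{p+2}_{t,x}$, so convergence in $L^2$ follows from the estimate already used for the contraction. No $L^2$-based norm has to be carried through the iteration.

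The individual ideas have earlier sources. The randomization, the observation that each piece $\psi_ku_+$ disperses, and the division into a random linear step and a deterministic nonlinear step are Murphy's. Estimating the Duhamel term in $L_x^{p+2}$ by the dispersive estimate and fractional integration goes back to Strauss \cite{Strauss}, Cazenave and Weissler \cite{CW}, and Kato \cite{Kato}. Time weights were brought to this problem in \cite{NY}. The computation \eqref{square} is the usual $TT^*$ argument (cf.\ \cite{Cazenave}), and Lemma~\ref{L:type} is known as Nemirovski's inequality (see \cite{DGVW}). Our contribution is to fit them into one space, which makes the remaining machinery unnecessary.

\subsection*{Outline of the paper}
Section~\ref{S:notation} sets up the exponents and proves two lemmas. Section~\ref{S:proof} proves Theorem~\ref{T}, and Section~\ref{S:remarks} comments on the argument. Besides the Sobolev embedding, we quote three classical results: the dispersive estimate, the Hardy--Littlewood--Sobolev inequality on the line, and Tsutsumi's theorem. As in \cite{Murphy, NY}, the last serves only to continue the solution to earlier times.

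\section{Notation and useful lemmas}\label{S:notation}

We abbreviate the norm of $L^\rho(\R^d)$ to $\|\cdot\|_\rho$ and denote the dual exponent by $\rho'$. Constants, including those implicit in $\lesssim$, depend only on $d$, $p$, and the suprema in \eqref{psi}. Put
\[
\theta=\tfrac d2-\tfrac dr=\tfrac{dp}{2r},\qtq{so that}\tfrac pq=1-\theta.
\]
The hypothesis $p_0(d)<p<\frac4d$ says exactly that $(p+1)\theta>1$ and $r\theta<2$. In particular $\theta<1$. Since $q-(p+1)=\frac{(p+1)\theta-1}{1-\theta}$ and $r-q=\frac{2-r\theta}{1-\theta}$, we have
\begin{equation}\label{chain}
1<\tfrac1\theta<p+1<q<r<\tfrac2\theta.
\end{equation}

\subsection{The linear Schr\"odinger equation}\label{S:linear}
The group $e^{it\Delta}$ is unitary on $L^2$ and obeys the dispersive estimate \cite[Chapter~2]{Cazenave}
\begin{equation}\label{dispersive}
\|e^{it\Delta}f\|_r\lesssim|t|^{-\theta}\|f\|_{r'}.
\end{equation}

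A \emph{solution} of \eqref{nls} on an interval $I$ is a function $u\in C(I;L^2)\cap L^q_{\loc}(I;L^r)$ such that
\begin{equation}\label{duhamel}
u(t)=e^{i(t-\tau)\Delta}u(\tau)+i\mu\int_t^\tau e^{i(t-s)\Delta}F(u(s))\,ds\qtq{for all}t,\tau\in I.
\end{equation}
The integral converges in $H^{-1}$, because $\|F(u)\|_{r'}=\|u\|_r^{p+1}$ is locally integrable in time and $L^{r'}\subset H^{-1}$. By \eqref{chain}, this notion includes the usual $L^2$ solutions, which are provided by the following result.

\begin{proposition}[Tsutsumi \cite{Tsutsumi}]\label{P:global}
Let $0<p<\frac4d$, $t_0\in\R$, and $u_0\in L^2$. Some $u\in C(\R;L^2)\cap L_{\loc}^{2/\theta}(\R;L^r)$ satisfies \eqref{duhamel} and $u(t_0)=u_0$.
\end{proposition}

\subsection{Function spaces}
Let $\gamma=\frac1{p+1}-\frac1r=\frac1{(p+1)r}$. For $T\geq1$, let $X_T$ be the space $L^r((T,\infty)\times\R^d;\,t^{1/(p+1)}dx\,dt)$, whose norm is
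\[
\|u\|_{X_T}=\bigl\|t^\gamma\|u(t)\|_r\bigr\|_{L^r(T,\infty)}.
\]
By \eqref{chain} we have $0<\frac1q-\frac1r<\gamma$, so H\"older's inequality gives
\begin{equation}\label{embed}
\|a\|_{L^q(T,\infty)}\lesssim\|t^\gamma a\|_{L^r(T,\infty)}\qtq{for}T\geq1.
\end{equation}
In particular, $X_T\subset L_t^qL_x^r((T,\infty)\times\R^d)$.

For nonnegative functions of time, define
\[
Kf(t)=\int_t^\infty(s-t)^{-\theta}f(s)\,ds.
\]
Given $u$ and $v$, write $a(t)=\|u(t)\|_r+\|v(t)\|_r$ and $h(t)=\|u(t)-v(t)\|_r$. The bound $|F(u)-F(v)|\lesssim(|u|+|v|)^p|u-v|$, H\"older's inequality, and \eqref{dispersive} yield
\begin{equation}\label{pointwise}
\int_t^\infty\bigl\|e^{i(t-s)\Delta}[F(u(s))-F(v(s))]\bigr\|_r\,ds\lesssim K(a^ph)(t).
\end{equation}
The next lemma is the only other nonlinear estimate we need.

\begin{lemma}\label{L:K}
For measurable $a,h\geq0$, with all norms taken over $(T,\infty)$,
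\begin{align}
\|K(a^ph)\|_{L^m}&\lesssim\|a\|_{L^q}^p\|h\|_{L^m}&&\text{for }m\in\{q,r\},\ T\in\R,\label{K1}\\
\|t^\gamma K(a^ph)\|_{L^r}&\lesssim\|t^\gamma a\|_{L^r}^p\|t^\gamma h\|_{L^r}&&\text{for }T\geq1.\label{K2}
\end{align}
\end{lemma}

\begin{proof}
The Hardy--Littlewood--Sobolev inequality \cite[Theorem~4.3]{LL} states that convolution with $|t|^{-\theta}$ maps $L^\ell(\R)$ to $L^m(\R)$ if $1<\ell<m<\infty$ and $\frac1\ell=\frac1m+1-\theta$. It applies because $m>\frac1\theta$. As $1-\theta=\frac pq$, H\"older's inequality gives $\|a^ph\|_{L^\ell}\leq\|a\|_{L^q}^p\|h\|_{L^m}$, and \eqref{K1} follows. For \eqref{K2}, note that $K$ integrates over $s>t$, so $t^\gamma K(a^ph)\leq K(a^ps^\gamma h)$. Now use \eqref{K1} and \eqref{embed}.
\end{proof}

\subsection{A probabilistic inequality}

\begin{lemma}\label{L:type}
Let $\|\cdot\|$ be the norm of $L^r(\nu)$, for any measure $\nu$. For $g_k$ as in Definition~\ref{D} and finitely many $f_k\in L^r(\nu)$,
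\[
\E\Bigl\|\sum_kg_kf_k\Bigr\|^2\leq(r-1)\sigma^2\sum_k\|f_k\|^2.
\]
\end{lemma}

\begin{proof}
Fix $f,h\in L^r(\nu)$ and $\eps>0$, and let $N(s)=\eps+\int|f+sh|^r\,d\nu$ for $s\in\R$. Since $r>2$, this function is $C^2$, and H\"older's inequality gives
\[
N''\leq r(r-1)\int|f+sh|^{r-2}|h|^2\,d\nu\leq r(r-1)N^{1-\frac2r}\|h\|^2.
\]
Hence $(N^{2/r})''\leq\frac2rN^{\frac2r-1}N''\leq2(r-1)\|h\|^2$. Letting $\eps\to0$, we see that
\[
s\mapsto\|f+sh\|^2-(r-1)s^2\|h\|^2
\]
is concave. By Jensen's inequality, $\E\|f+g_kh\|^2\leq\|f\|^2+(r-1)\sigma^2\|h\|^2$. By independence, we may use this to remove the terms of the sum one at a time.
\end{proof}

\section{Proof of Theorem~\ref{T}}\label{S:proof}

We show that the random free wave lies in $X_1$, and then solve the final-state problem for every free wave in $X_1$.

\subsection*{Space-time estimates with randomized data}

\begin{proposition}\label{P:linear}
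For $u_+\in L^2$, we have $\E\|e^{it\Delta}u_+^\omega\|_{X_1}^2\lesssim\sigma^2\|u_+\|_2^2$.
\end{proposition}

\begin{proof}
By \eqref{psi} and H\"older's inequality, $\|\psi_ku_+\|_{r'}\lesssim\|\psi_ku_+\|_2$. Also $t^{\gamma-\theta}\in L^r(1,\infty)$, since $\theta>\frac1{p+1}=\gamma+\frac1r$. Thus \eqref{dispersive} gives $\|e^{it\Delta}\psi_ku_+\|_{X_1}\lesssim\|\psi_ku_+\|_2$. Applying Lemma~\ref{L:type} in $X_1$, we get
\[
\E\Bigl\|e^{it\Delta}\sum_{|k|\leq n}g_k\psi_ku_+\Bigr\|_{X_1}^2\lesssim\sigma^2\sum_k\|\psi_ku_+\|_2^2\lesssim\sigma^2\|u_+\|_2^2.
\]
Along a subsequence, the partial sums converge to $u_+^\omega$ in $L^2$ almost surely. Fatou's lemma, applied in $x$, $t$, and $\omega$ in turn, finishes the proof.
\end{proof}

\subsection*{Final-state problem}

\begin{proposition}\label{P:wo}
Let $\varphi\in L^2$.
\begin{itemize}
\item[(i)] If $e^{it\Delta}\varphi\in X_1$, then there is a global solution that scatters to $\varphi$ and belongs to $X_T$ for some $T\geq1$.
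\item[(ii)] Two solutions that scatter to $\varphi$ and belong to $L_t^qL_x^r$ near $t=\infty$ agree on any half-line $(T,\infty)$ on which both are defined.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Define
\[
\Phi u(t)=e^{it\Delta}\varphi+i\mu\int_t^\infty e^{i(t-s)\Delta}F(u(s))\,ds.
\]
By \eqref{pointwise} and \eqref{K2}, for $u\in X_T$ the integral converges absolutely in $L^r$ for almost every $t>T$, and
\[
\|\Phi u-\Phi v\|_{X_T}\leq C\bigl(\|u\|_{X_T}+\|v\|_{X_T}\bigr)^p\|u-v\|_{X_T}
\]
with $C$ independent of $T\geq1$. Take $T$ so large that $\eta=\|\Phi0\|_{X_T}=\|e^{it\Delta}\varphi\|_{X_T}$ satisfies $C(4\eta)^p\leq\frac12$. Then $\Phi$ is a contraction of the closed ball of radius $2\eta$ in $X_T$ into itself. Let $u$ be its fixed point.

We now recover the $L^2$ information. Put $G=F(u)$ and $b(s)=\|G(s)\|_{r'}=\|u(s)\|_r^{p+1}$. On $(T,\infty)$ we have $b\in L^{r'}$, and $Kb\in L^r$ by \eqref{K2}. Hence $b\cdot Kb$ is integrable. For $T\leq t<\tau<\infty$, expanding the square and using \eqref{dispersive} gives
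\begin{equation}\label{square}
\begin{aligned}
\Bigl\|\int_t^\tau e^{-is\Delta}G(s)\,ds\Bigr\|_2^2
&\leq2\iint_{t<s<s'<\tau}\bigl|\langle G(s),e^{i(s-s')\Delta}G(s')\rangle\bigr|\,ds'\,ds\\
&\lesssim\int_t^\tau b(s)\,Kb(s)\,ds.
\end{aligned}
\end{equation}
(To justify this, apply it to $G\mathbf{1}_{\{|G|\leq n\}}\in L^2_{t,x}$. As $n\to\infty$, the integrals on the left converge in $H^{-1}$, so the final bound persists.)

By \eqref{square}, the improper integral $W(t)=\int_t^\infty e^{-is\Delta}G(s)\,ds$ converges in $L^2$, is continuous from $[T,\infty)$ to $L^2$, and tends to zero as $t\to\infty$. Limits in $L^2$ and in $L^r$ coincide when both exist, so the equation $u=\Phi u$ reads
\[
u(t)=e^{it\Delta}\bigl(\varphi+i\mu W(t)\bigr)
\]
for almost every $t>T$. Redefine $u$ by this formula for all $t\geq T$. Then $u$ is continuous in $L^2$ and satisfies \eqref{duhamel} and \eqref{scatter}, and it lies in $L_t^qL_x^r$ by \eqref{embed}. Proposition~\ref{P:global}, with data $u(T)$, continues it to $t<T$.

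(ii) Let $u$ and $v$ be the two solutions, with $a$ and $h$ as in \eqref{pointwise}. Fix any $T'>T$, so that $a,h\in L^q(T',\infty)$. Subtract the identities \eqref{duhamel} for $u$ and $v$, and let $\tau\to\infty$. The free term tends to zero in $L^2$, since both solutions scatter to $\varphi$. Thus \eqref{pointwise} and Fatou's lemma give
\[
h\lesssim K(a^ph)\qtq{on}(T',\infty).
\]
Let $I\subset(T',\infty)$ be an interval such that $h=0$ almost everywhere to the right of $I$; this is automatic if $I$ is unbounded. By \eqref{K1}, applied to $a\mathbf{1}_I$ and $h\mathbf{1}_I$,
\[
\|h\|_{L^q(I)}\leq C\|a\|_{L^q(I)}^p\|h\|_{L^q(I)}.
\]
Split $(T',\infty)$ into finitely many intervals on which $C\|a\|_{L^q(I)}^p\leq\frac12$. Going through them from right to left, we find that $h=0$ almost everywhere on each. By continuity in $L^2$, we have $u=v$ on $(T',\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
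By Proposition~\ref{P:linear}, almost surely $e^{it\Delta}u_+^\omega\in X_1$. For such $\omega$, take $\varphi=u_+^\omega$ in Proposition~\ref{P:wo}. Part (i) and \eqref{embed} give existence, and part (ii) gives uniqueness.
\end{proof}

\section{Remarks}\label{S:remarks}

The solution of Theorem~\ref{T} is an $L^2$ solution in the usual sense. Indeed, the argument for Proposition~\ref{P:wo}(ii), with $\tau$ held fixed, shows that two solutions that agree at time $\tau$ agree at all earlier times. Hence on every half-line $(-\infty,\tau]$, our solution is the one that Proposition~\ref{P:global} assigns to $u(\tau)$.

In Section~\ref{S:proof}, the Hardy--Littlewood--Sobolev inequality is essential only for uniqueness in the critical class $L_t^qL_x^r$. Part (i) of Proposition~\ref{P:wo} uses only \eqref{K2}, which also follows from the boundedness from $L^{r'}$ to $L^r$ of the operator with kernel $k(t,s)=t^\gamma(s-t)^{-\theta}s^{-1/r}$, $1<t<s$. By Young's inequality for integral operators, it suffices that
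\[
k(t,s)^{r/2}=t^{\frac1{2p+2}}(s-t)^{-\frac{dp}4}s^{-\frac12}
\]
have bounded integrals in each variable. These integrals converge because $\frac12<\frac{dp}4<1$. By scaling they are $O(t^{-\delta})$ and $O(s^{-\delta})$, where $\delta=\frac r2(\theta-\frac1{p+1})>0$.

Finally, the method stops at the Strauss exponent. The weight must satisfy $\frac1q<\gamma+\frac1r$ for \eqref{embed} and $\gamma+\frac1r<\theta$ for Proposition~\ref{P:linear}, and these conditions are compatible only when $p>p_0(d)$. In particular, we do not recover the smaller powers treated in \cite{NY}.

\end{document}
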